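# Uniqueness of the unbounded vacant component for Poisson cylinders and Bernoulli line percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complement of a stationary Poisson process of cylinders around lines in $\mathbb R^d$, $d\ge3$, has at most one unbounded component, unless all cylinders are parallel. This holds at every intensity, including the critical one, and for arbitrary convex bases. We prove the same for Bernoulli line percolation. These results answer open questions of Alves–Teixeira and Hilário–Sidoravicius. We also treat cylinders around higher-dimensional flats.

## 1. Introduction

A *$k$-cylinder* in $\mathbb R^d$ is a set $B+E$, where the *direction* $E$ is a $k$-dimensional linear subspace and the *base* $B$ is a convex body in $E^\perp$. Let $u>0$ and let $\mathbb Q$ be a law for $(E,B)$. The stationary Poisson cylinder process has intensity measure
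$$u\int\!\!\int_{E^\perp}\mathbf 1\{B+x+E\in\cdot\}\,dx\,\mathbb Q(dE,dB).$$
We always assume that the cylinders meeting a bounded set have finite measure. The law of $E$ is the *directional distribution*. The *vacant set* $V$ is the complement of the union of the cylinders.

### Previous results

Additive functionals of this model, such as the volume, satisfy concentration inequalities (Baci, Betken, Gusakova and Thäle [3]) and central limit theorems [6]. Much less is known about the connectivity of $V$.

For isotropic round $1$-cylinders, Tykesson and Windisch [18] proved that the critical intensity $u_*$ for percolation of $V$ is finite for $d\ge3$ and positive for $d\ge4$. Hilário, Sidoravicius and Teixeira [10] proved $u_*>0$ for $d=3$. Broman and Tykesson [7] showed that the occupied set is connected. Uniqueness of the unbounded vacant component is the first open problem listed by Alves and Teixeira [2], who ask it even for small $u$.

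The lattice analogue is *Bernoulli line percolation*: each line of $\mathbb Z^d$ parallel to $e_i$ is removed independently with probability $1-p_i$. Hilário and Sidoravicius [9] proved that the number of infinite clusters is $0$, $1$ or $\infty$, and asked for uniqueness (their Problem 3). Panagiotis and Stauffer [16] record this problem as still open in 2026.

Uniqueness is known for the vacant sets of Boolean models of balls [13], random interlacements [17] and Brownian interlacements [14]. Those proofs use local modifications, following Burton and Keane [8]. A cylinder cannot be modified locally. Deleting it may join components in infinitely many places, so it need not create a trifurcation.

### New results

**Theorem 1.** *Let $d\ge3$. Consider a stationary Poisson process of $1$-cylinders whose directional distribution is not a point mass. At every intensity, $V$ has almost surely at most one unbounded component.*

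**Theorem 2.** *Let $d\ge3$ and suppose that at least two of $p_1,\dots,p_d$ are less than $1$. Then Bernoulli line percolation has almost surely at most one infinite cluster.*

The assumption of two directions cannot be dropped. If all cylinders are parallel, each bounded hole in a cross-section gives an unbounded component.

**Theorem 3.** *Let $1\le k\le d-2$. Consider a stationary Poisson process of $k$-cylinders with absolutely continuous directional distribution, for example an isotropic one. Then $V$ has almost surely at most one unbounded component*

*(a) at every intensity, if $2k<d$;*

*(b) at all but countably many intensities, in general.*

We do not decide whether exceptional intensities exist when $2k\ge d$, or whether $V$ percolates at $u_*$. Section 9 deduces long-range order and continuity of the percolation probability below $u_*$.

### Method

As in [3], we apply a Poisson covariance identity to a volume in a window. Here it is the volume of a single vacant component. Call a cylinder a *gate* of the component if deleting it increases this volume by a fixed factor.

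A component of size $v$ has on average $O(\sqrt v)$ gates (Section 3). This adapts the fluctuation argument of Aizenman, Kesten and Newman [1], in the decision-tree form of O'Donnell and Servedio [15]. Non-uniqueness would force a positive fraction of space to lie near two transversal gates (Section 4).

These facts only just fail to contradict each other, since $\sqrt v$ lines can have order $v$ crossings. We gain the missing factor by counting the gates that cross one given cylinder, a configuration familiar from Wolff's hairbrush argument [19]. This handles components whose size is much larger than the side length of the window. The others are asymptotically straight (Section 5), so they cannot follow two transversal cylinders.

## 2. Setting

Let $d\ge2$. An *obstacle* is a non-empty closed convex subset of $\mathbb R^d$. For $A\subset\mathbb R^d$, write $\langle A\rangle$ for the set of obstacles meeting $A$, $|A|$ for the volume of $A$, and $A^R$ for its closed $R$-neighbourhood.

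Let $\mu$ be a $\mathbb Z^d$-invariant measure on obstacles with $\mu\langle A\rangle<\infty$ for compact $A$. Let $\omega$ be a Poisson process with intensity $\mu$. Repeated obstacles count as distinct members of $\omega$, and $\omega(H)$ is the number of members in $H$. We use the Mecke formula and the Harris–FKG inequality as in [12].

The vacant set $V$ is open. Write $C(x)$ for its component containing $x$, with $C(x)=\varnothing$ if $x\notin V$. Connection events are measurable, since they can be expressed through polygonal paths with rational vertices.

For a one-dimensional direction $\theta$, let $V_\theta\supset V$ be the complement of the union of the $1$-cylinders of $\omega$ with direction $\theta$. Theorems 1 and 2 will follow from the next statement.

**Theorem 4.** *Suppose $\mu$-almost every obstacle is compact or a $1$-cylinder. Almost surely, any two points in distinct unbounded components of $V$ lie in distinct components of $V_\theta$ for some $\theta$.*

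*In particular, if all obstacles are compact, $V$ has at most one unbounded component.*

Put
$$Q_z=z+(-1,1)^d,\qquad I_n=\{-n,\dots,n\}^d,\qquad \Lambda_n=\bigcup_{z\in I_n}Q_z .$$
A *piece* is a component of $V\cap\Lambda_n$. Let $C_n(x)$ be the piece containing $x$, or the empty set if $x\notin V$. The *size* of a piece is
$$s(C)=\#\{z\in I_n:Q_z\cap C\ne\varnothing\}.$$
Thus $|C|\le2^ds(C)$.

**Lemma 5.** *The number $N_z$ of components of $V\cap Q_z$ has finite mean.*

*Proof.* We use the standard bound on holes in a union of convex sets (compare [11]). Suppose $m$ obstacles meet $\overline{Q_z}$. Let $X$ be the union of their intersections with $\overline{Q_z}$ and the $2d$ facets of this cube. Then $N_z$ is the number of bounded components of $\mathbb R^d\setminus X$. By Alexander duality and the nerve theorem, it equals the $(d-1)$st Betti number of a simplicial complex on $m+2d$ vertices. Hence $N_z\le\binom{m+2d}{d}$, and $m$ is a Poisson variable. ∎

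Fix $\kappa\in(0,1)$. For $v\in\{1,2,4,\dots\}$, let $\mathcal C_v$ be the set of pieces with
$$v/2<s(C)\le v,\qquad |C|\ge\kappa v .$$
A piece in no $\mathcal C_v$ is *irregular*. It satisfies $|C|\le2\kappa s(C)$. Since $\sum_Cs(C)\le\sum_{z\in I_n}N_z$, we obtain
$$\mathbb E\sum_{C\text{ irregular}}|C|\le c_0\kappa n^d,\tag{1}$$
where $c_0$ depends only on $d$ and $\mu$.

Fix also an integer $R\ge1$. An obstacle $K\in\omega$ is a **gate** of a piece $C$ if the piece of $\omega-K$ containing $C$ has volume at least $(1+1/R)|C|$. Let $g(C)$ be the number of gates of $C$.

Constants $c$ may depend on $d,\mu,R,\kappa$, but not on $n$, $v$ or $x$.

## 3. Pieces have few gates

Call an event $\mathcal E$ *increasing* if it is preserved by adding obstacles. Call $K\in\omega$ *pivotal* if $\omega\in\mathcal E$ and $\omega-K\notin\mathcal E$. Let $\operatorname{piv}_H(\mathcal E)$ count the pivotal obstacles in a set $H$ of finite measure. The Mecke formula and Cauchy–Schwarz give
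$$\mathbb E\operatorname{piv}_H(\mathcal E)=\mathbb E\sum_{K\in\omega\cap H}\big(\mathbf 1_{\mathcal E}(\omega)-\mathbf 1_{\mathcal E}(\omega-K)\big)=\operatorname{Cov}(\mathbf 1_{\mathcal E},\omega(H))\le\sqrt{\mu(H)}.\tag{2}$$

For $x\in\Lambda_n$ we use the increasing events
$$\mathcal E_j(x,v)=\{s(C_n(x))\le v,\ |C_n(x)|\le j\kappa v/R\},\qquad 1\le j\le J:=\lceil2^dR/\kappa\rceil .$$
They detect gates in the following sense:
$$\text{if }C_n(x)\in\mathcal C_v,\text{ every gate of }C_n(x)\text{ is pivotal for some }\mathcal E_j(x,v).\tag{3}$$
Indeed, write $C=C_n(x)$ and take the least $j$ with $j\kappa v/R\ge|C|$. Then $j\le J$, and $j\kappa v/R<|C|+\kappa v/R\le(1+1/R)|C|$.

**Lemma 6.** $\displaystyle\ \mathbb E\sum_{C\in\mathcal C_v}g(C)\le c\,n^dv^{-1/2}$.

*Proof.* Fix $x\in\Lambda_n$ and $\mathcal E=\mathcal E_j(x,v)$. Examine the cubes $Q_z$, $z\in I_n$, one at a time, revealing all obstacles that meet the cube. Start with a cube containing $x$.

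At each later step, let $U$ be the union of the examined cubes and $C'$ the component of $x$ in $V\cap U$. If $C'$ meets an unexamined cube, examine the first such cube. Otherwise $C'=C_n(x)$: a path in $V\cap\Lambda_n$ starting at $x$ enters an unexamined open cube before it first leaves $U$. From then on, examine the remaining cubes in a fixed order.

After at most $v+1$ steps, either $C_n(x)$ is known or we know that $s(C_n(x))>v$. So the first $v+1$ steps determine $\mathcal E$.

Let $H_i$ be the set of all possible obstacles that meet the $i$th cube and no earlier one. It is a union of unexamined cells of the finite partition generated by the sets $\langle Q_z\rangle$. Given the past, $\omega(H_i)$ is therefore Poisson with mean $\mu(H_i)\le\mu\langle Q_0\rangle$. Hence
$$Y_m=\sum_{i\le m}\big(\omega(H_i)-\mu(H_i)\big),$$
kept constant after the last step, is a martingale with final value $\omega(\langle\Lambda_n\rangle)-\mu\langle\Lambda_n\rangle$. By the identity in (2),
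$$\mathbb E\operatorname{piv}_{\langle\Lambda_n\rangle}(\mathcal E)=\mathbb E[\mathbf 1_{\mathcal E}Y_{v+1}]\le\sqrt{(v+1)\,\mu\langle Q_0\rangle}.$$

By (3), $\mathbb E[g(C_n(x));\,C_n(x)\in\mathcal C_v]\le c\sqrt v$. Integrating over $x\in\Lambda_n$ gives $\mathbb E\sum_{C\in\mathcal C_v}|C|\,g(C)\le cn^d\sqrt v$. Now use $|C|\ge\kappa v$. ∎

Call a $1$-cylinder *narrow* if its base has diameter at most $R$. Call two narrow cylinders *transversal* if their directions form an angle of at least $1/R$. A point of a piece $C$ is a *crossing point* if it lies in $K^R\cap L^R$ for two transversal narrow gates $K,L$ of $C$. Let $\operatorname{cr}(C)$ be the volume of the set of crossing points of $C$.

**Lemma 7.** $\displaystyle\ \mathbb E\sum_{C\in\mathcal C_v}\operatorname{cr}(C)\le c\,n^d\,(n/v)^{1/4}$.

*Proof.* For a narrow cylinder $L$, put $H(L)=\langle(L^R\cap\Lambda_n)^R\rangle$. The set $(L^R\cap\Lambda_n)^R$ is covered by $cn$ cubes, so $\mu(H(L))\le cn$. For $L\in\omega$, let $g_L(C)$ count the gates of $C$ in $H(L)$ other than $L$.

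Fix $x\in\Lambda_n$. The Mecke formula and (3) give
$$\mathbb E\Big[\sum_{\substack{L\in\omega\text{ narrow}\\ x\in L^R}}g_L(C_n(x));\ C_n(x)\in\mathcal C_v\Big]\le\sum_{j\le J}\int_{\substack{L\text{ narrow}\\ x\in L^R}}\mathbb E\operatorname{piv}_{H(L)}\big(\{\omega:\omega+L\in\mathcal E_j(x,v)\}\big)\,\mu(dL).$$
By (2) the integrand is at most $c\sqrt n$, and the domain of integration has measure at most $c$. Integrating over $x$ yields
$$\mathbb E\sum_{C\in\mathcal C_v}\ \sum_{L\in\omega\text{ narrow}}|C\cap L^R|\,g_L(C)\le c\,n^d\sqrt n.\tag{4}$$

For a narrow gate $L$ of $C$, let $t(C,L)$ be the volume of the part of $C\cap L^R$ within distance $R$ of a narrow gate of $C$ transversal to $L$. Clearly $t(C,L)\le|C\cap L^R|$. Each contributing gate $K$ belongs to $H(L)$ and satisfies $|K^R\cap L^R|\le c$, so also $t(C,L)\le c\,g_L(C)$. Thus
$$t(C,L)^2\le c\,|C\cap L^R|\,g_L(C).$$
We have $\operatorname{cr}(C)\le\sum_Lt(C,L)$, a sum of at most $g(C)$ terms. Cauchy–Schwarz, Lemma 6 and (4) give
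$$\mathbb E\sum_{C\in\mathcal C_v}\operatorname{cr}(C)\le c\,\big(n^dv^{-1/2}\big)^{1/2}\big(n^dn^{1/2}\big)^{1/2}.\qquad∎$$

## 4. Non-uniqueness produces gates

Let $\mathcal P_1\subset\mathcal P_2\subset\cdots$ be translation-invariant measurable families of finite sets of obstacles. Their members are called *patterns*. We will choose them differently for Theorems 3 and 4.

Call $x\in[-n/2,n/2]^d$ **bad** if $C(x)$ is unbounded and some pattern in $\mathcal P_R$ consists of gates of $C_n(x)$ within distance $R$ of $x$. Put
$$\beta_R(n)=n^{-d}\,\mathbb E\,|\{x:x\text{ is bad}\}|.$$
A piece $C$ containing a bad point reaches $\partial\Lambda_n$, so
$$\operatorname{diam}C\ge n/2,\qquad s(C)\ge n/4.\tag{5}$$

A set of obstacles *separates $y$ from $y'$ in $D$* if every path from $y$ to $y'$ in $D$ meets one of them.

**Lemma 8.** *Suppose that, with positive probability, there are points $y,y'$ in distinct unbounded components and an open ball $D\ni y,y'$ such that every subset of $\omega$ separating $y$ from $y'$ in $D$ contains a pattern. Then $\liminf_n\beta_R(n)>0$ for some $R$.*

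*Proof.* The property is preserved when $D$ is enlarged, and only finitely many obstacles meet $D$. By countable additivity, we can therefore fix deterministic open balls $B_1,B_2\subset D$ and integers $N\ge1$ and $R\ge\max(3N,\operatorname{diam}D)$ such that the following event $\mathcal G$ has positive probability:

- $B_1$ and $B_2$ lie in distinct unbounded components;
- at most $N$ obstacles meet $D$;
- every set of these obstacles separating $B_1$ from $B_2$ in $D$ contains a pattern from $\mathcal P_R$.

Take $z\in\mathbb Z^d$ with $z+D\subset[-n/2,n/2]^d$, and suppose the translate of $\mathcal G$ by $z$ occurs. Put $F=\omega\cap\langle z+D\rangle$. Of the two pieces containing $z+B_1$ and $z+B_2$, choose one of least volume, say the first. For $A\subset F$, let $a(A)$ be the volume of the piece of $\omega\setminus A$ containing $z+B_1$, and put $a_0=a(\varnothing)$.

Choose $A\subset F$ maximal under inclusion subject to
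$$a(A)\le\Big(1+\frac{\#A}{2N}\Big)a_0 .$$
The empty set qualifies, so $A$ exists, and $a(A)\le\frac32a_0$. By maximality, every $K\in F\setminus A$ satisfies
$$a(A\cup\{K\})>a(A)+\frac{a_0}{2N}\ge\Big(1+\frac1{3N}\Big)a(A).$$
So in $\omega\setminus A$, every member of $F\setminus A$ is a gate of the piece containing $z+B_1$.

Moreover, $F\setminus A$ separates the two balls in $z+D$. Otherwise the two original pieces would merge in $\omega\setminus A$, giving $a(A)\ge2a_0$. Hence $F\setminus A$ contains a pattern from $\mathcal P_R$, and every point of $z+B_1$ is bad in $\omega\setminus A$.

Let $\mathcal B_z$ be the event that the bad points in $z+D$ have volume at least $\min(|B_1|,|B_2|)$. The multivariate Mecke formula now gives
$$\mathbb P(\mathcal G)\le\mathbb E\sum_{A\subset\omega\cap\langle z+D\rangle}\mathbf 1_{\mathcal B_z}(\omega\setminus A)=e^{\mu\langle D\rangle}\,\mathbb P(\mathcal B_z).$$
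There are order $n^d$ choices of $z$, and the balls $z+D$ have bounded overlap. Summing over $z$ proves the lemma. ∎

## 5. Thin components are straight

Call an unbounded set $C$ *straight* if there is a unit vector $w$ such that every limit point of $y/\|y\|$, as $y\to\infty$ in $C$, equals $w$ or $-w$. Let $\mathcal N_n$ be the set of pieces contained in unbounded components of $V$ that are not straight.

**Lemma 9.** $\displaystyle\ \mathbb E\sum_{C\in\mathcal N_n}\operatorname{diam}C=o(n^d)$.

*Proof.* **Step 1: a graph.** The vertices of $G$ are the pairs $(z,U)$, where $z\in\mathbb Z^d$ and $U$ is a component of $V\cap Q_z$ lying in an unbounded non-straight component of $V$. Join two vertices if their sets $U$ intersect. Write $\pi(z,U)=z$, and say that this vertex lies *above* $z$. Number the vertices above each site by a translation-covariant rule, for example by the first rational point of $U-z$ in a fixed enumeration.

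Then $G$ is a $\mathbb Z^d$-invariant random graph. It has at most $N_z$ vertices above $z$, and $\|\pi(p)-\pi(q)\|_\infty\le1$ for adjacent $p,q$. The image under $\pi$ of each component is unbounded and not straight.

The pieces in $\mathcal N_n$ correspond to the components of the subgraph $G_n$ induced on $\pi^{-1}(I_n)$. Each has a vertex above the boundary of $I_n$, so $\mathbb E\,\#\mathcal N_n=O(n^{d-1})$ by Lemma 5.

Let $\ell_i(C)$ be the difference between the maximum and the minimum of the coordinate $\pi_i$ on the component corresponding to $C$. Then $\operatorname{diam}C\le\sum_i(\ell_i(C)+2)$. Suppose the lemma fails. Then there are $i$ and $\varepsilon>0$ such that, along a subsequence,
$$\mathbb E\sum_{C\in\mathcal N_n}\ell_i(C)\ge\varepsilon\,\#I_n.\tag{6}$$

**Step 2: stationary geodesics.** In each component of $G_n$, choose a shortest path from a vertex minimising $\pi_i$ to one maximising it. Let $\Gamma_n$ be the set of directed edges of these paths. Translate $(G,\Gamma_n)$ by an independent uniform element of $I_n$.

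Above a fixed finite set of sites, the translated pair takes countably many values. Its laws are tight, because the law of $G$ is fixed and a finite graph has finitely many sets of directed edges. Pass to a subsequence along which all these laws converge. The limit $(G,\Gamma)$ is $\mathbb Z^d$-invariant, and $G$ has its original law. The limit has three further properties.

1. *$\Gamma$ is a disjoint union of bi-infinite directed paths.* Indeed, $\Gamma_n$ consists of disjoint paths, and an endpoint lies above a given site with probability $O(1/n)$.

2. *Each component of $G$ contains at most one of these paths.* If two vertices of $\Gamma_n$ are joined by a path of length $r$ in $G_n$, they are within $r$ steps along $\Gamma_n$. This local property passes to the limit.

3. *The mean displacement is positive:*
$$\mathbb E\sum_{(p,q)\in\Gamma,\ \pi(p)=0}\big(\pi_i(q)-\pi_i(p)\big)\ge\varepsilon .$$
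Before the limit this is (6), by telescoping along each path. The sum is bounded in absolute value by the number of vertices above $0$, which gives uniform integrability.

**Step 3: the ergodic theorem.** Root $(G,\Gamma)$ at a vertex $p_0$ of $\Gamma$ above $0$, summing over all such vertices and normalising. This defines a probability measure $\mathbb P^0$. Let $(p_j)_{j\in\mathbb Z}$ be the path through the root.

Translation invariance gives the mass-transport identity
$$\mathbb E\sum_{\pi(p)=0}\sum_qf(p,q)=\mathbb E\sum_{\pi(q)=0}\sum_pf(p,q)$$
for non-negative translation-covariant $f$. It follows that moving the root to $p_1$ and recentring is an invertible map preserving $\mathbb P^0$. By Birkhoff's theorem, $\pi(p_j)/j$ converges to the same random vector $w$ as $j\to\pm\infty$. By property 3, $\mathbb P^0(w\ne0)>0$.

Assign each vertex of the root's component to the nearest $p_j$ in graph distance, breaking ties by the smallest index. Let $X_j$ be the number of vertices assigned to $p_j$. By property 2 this assignment does not depend on the root, so mass transport gives $\mathbb E^0X_0<\infty$. The sequence $(X_j)$ is stationary, so Borel–Cantelli gives $X_j=o(|j|)$.

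If $q$ is assigned to $p_j$, so is every vertex on a shortest path from $q$ to $p_j$. Hence $q$ is within graph distance $X_j$ of $p_j$, and
$$\pi(q)=jw+o(|j|)$$
uniformly over such $q$. On $\{w\ne0\}$, the image of the root's component is therefore straight. This contradicts the definition of $G$. ∎

## 6. Proof of Theorem 4

Let $\mathcal P_R$ consist of the singletons $\{K\}$ with $K$ compact, and the pairs of transversal narrow cylinders.

Suppose that $y,y'$ lie in distinct unbounded components of $V$ but are connected in every $V_\theta$. Finitely many cylinders meet the segment $[y,y']$. For each of their directions $\theta$, choose a path from $y$ to $y'$ in $V_\theta$. Let $D$ be an open ball containing these paths and the segment.

No set of mutually parallel cylinders of $\omega$ separates $y$ from $y'$ in $D$. So every separating set contains a compact obstacle or two non-parallel cylinders, and hence a pattern. By Lemma 8, it suffices to prove that $\beta_R(n)\to0$ for every $R$.

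Fix $R$, $\kappa$ and $M\ge1$. Put each bad point $x$ in the first of the following classes that applies. For each class we bound its expected volume divided by $n^d$.

**(i) $C_n(x)$ is irregular.** The contribution is at most $c_0\kappa$, by (1).

**(ii) Some $L\in\omega$ within distance $R$ of $x$ has $M<|C(x)\cap L^R|<\infty$.** This event does not involve $n$. Its probability is $\mathbb Z^d$-periodic in $x$. It tends to $0$ as $M\to\infty$, because only finitely many obstacles are within distance $R$ of $x$. By dominated convergence, the contribution is at most some $\varepsilon(M)$, independent of $n$, with $\varepsilon(M)\to0$.

**(iii) Some gate $L$ of $C_n(x)$ within distance $R$ of $x$ has $|C_n(x)\cap L^R|\le M$.** In a piece $C$, such points have volume at most $Mg(C)$. By (5) and Lemma 6, the contribution is at most
$$cM\sum_{v\ge n/4}v^{-1/2}\le cMn^{-1/2},$$
where $v$ runs over powers of $2$.

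For every remaining bad point $x$, each gate $L$ in its pattern satisfies $|C(x)\cap L^R|=\infty$. Such a gate is not compact, so the pattern is a transversal pair and $x$ is a crossing point. Moreover, $C(x)$ has points tending to infinity along both cylinders of the pair. Hence $C(x)$ is not straight, and $C_n(x)\in\mathcal N_n$.

**(iv) $C_n(x)\in\mathcal C_v$ with $v>Mn$.** By Lemma 7, the contribution is at most
$$c\sum_{v>Mn}(n/v)^{1/4}\le cM^{-1/4}.$$

**(v) $C_n(x)\in\mathcal C_v$ with $v\le Mn$.** By (5),
$$|C_n(x)|\le2^dMn\le2^{d+1}M\operatorname{diam}C_n(x).$$
By Lemma 9, the contribution tends to $0$ as $n\to\infty$.

Altogether,
$$\limsup_n\beta_R(n)\le c_0\kappa+\varepsilon(M)+cM^{-1/4}.$$
Let $M\to\infty$ and then $\kappa\to0$. ∎

## 7. Proofs of Theorems 1 and 2

We first record a mixing property. Suppose $\mu$ is invariant under translation by a vector $t$, and almost every obstacle is a cylinder whose direction does not contain $t$. For compact $A$, such a cylinder meets $A+jt$ for only finitely many integers $j$. By dominated convergence,
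$$\mu\big(\langle A\rangle\cap\langle A+jt\rangle\big)\to0\qquad(|j|\to\infty).\tag{7}$$
The restrictions of $\omega$ to disjoint sets are independent, so $\omega$ is mixing under translation by $t$.

**Proof of Theorem 1.** By Theorem 4, it suffices to show that almost surely, for every $\theta$, all unbounded components of $V$ lie in one component of $V_\theta$.

Almost surely, each direction that is not an atom of the directional distribution is carried by at most one cylinder. For these directions $V_\theta$ is connected, since $d\ge3$.

Now fix one of the countably many atoms $\theta$, spanned by a unit vector $t$. Then $V_\theta=U+\mathbb Rt$, where $U\subset\theta^\perp$ is the vacant set of a stationary Poisson process of compact convex sets. By Theorem 4 in dimension $d-1\ge2$, the set $U$ has at most one unbounded component. It remains to show that no unbounded component of $V$ lies in a tube $\Delta+\mathbb Rt$, where $\Delta\subset\theta^\perp$ is a centred closed ball of integer radius.

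The cylinders with direction different from $\theta$ have positive measure, and each contains a ball with rational centre and radius. So some fixed ball is covered by such a cylinder with positive probability. By stationarity and Harris–FKG, these cylinders cover $\Delta$ with positive probability.

Apply (7) to these cylinders. By the ergodic theorem, they almost surely cover $\Delta+jt$ for infinitely many positive and infinitely many negative $j$. Every connected vacant subset of the tube is then bounded. ∎

**Proof of Theorem 2.** We may assume all $p_i>0$, since otherwise no site remains. For each lattice line $\ell$ parallel to $e_i$, give the cylinder $\ell+[-\frac12,\frac12]^d$ the mass $-\log p_i$. The resulting measure $\mu$ is $\mathbb Z^d$-invariant, and the occupied set is the union of the closed unit cubes centred at the removed sites.

A vacant point lies only in cubes of retained sites, and these sites form a nearest-neighbour connected set. It follows that the unbounded components of $V$ correspond exactly to the infinite clusters.

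The preceding proof now applies with $t=e_i$. The projected process is $\mathbb Z^{d-1}$-invariant, which is all that Theorem 4 requires. By hypothesis there is $j\ne i$ with $p_j<1$, and the cylinders of direction $e_j$ cover any bounded set with positive probability. ∎

## 8. Proof of Theorem 3

We need two geometric facts. Say that $k$-dimensional subspaces are in *general position* if, for every finite subfamily, the orthogonal complements either are linearly independent or span $\mathbb R^d$. By absolute continuity, the directions of $\omega$ are almost surely in general position.

**Lemma 10.** *Let $k\le d-2$. The complement of finitely many $k$-cylinders $B_i+E_i$ with directions in general position has exactly one unbounded component.*

*Proof.* Let $P_i$ be the orthogonal projection onto $E_i^\perp$. Choose $\rho$ so that all $B_i$ lie in the centred ball of radius $\rho$. The vacant set
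$$\Omega=\{y:\|P_iy\|>\rho\text{ for all }i\}$$
is stable under dilation by factors at least $1$. Any two of its points can be joined by a path avoiding the subspaces $E_i$, which have codimension at least $2$. A large dilate of this path lies in $\Omega$. Hence $\Omega$ is connected and unbounded.

We show that every unbounded component meets $\Omega$. Take $y_m\to\infty$ in the component. Pass to a subsequence along which each sequence $(P_iy_m)_m$ is bounded or tends to infinity. Let $I$ be the set of indices of the bounded ones. If $I$ is empty, we are done.

Otherwise, a limit point of $y_m/\|y_m\|$ lies in $\bigcap_{i\in I}E_i$. So the spaces $E_i^\perp$, $i\in I$, do not span $\mathbb R^d$ and are linearly independent. The map $(P_i)_{i\in I}$ is therefore onto $\prod_{i\in I}E_i^\perp$.

Fix $T>\rho+\sup_{i\in I,m}\|P_iy_m\|$. By convexity, for each $i\in I$ there is a segment of length $T$ in $E_i^\perp$ that starts at $P_iy_m$ and avoids $B_i$. Lift these segments simultaneously to a segment starting at $y_m$, of length bounded in $m$. For large $m$ it avoids all the cylinders and ends in $\Omega$. ∎

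Call a $d$-tuple $(E_1,\dots,E_d)$ of $k$-dimensional subspaces *admissible* if
$$\sum_{i=1}^d\dim(W\cap E_i)\le k\dim W\quad\text{for every subspace }W.$$
This is the finiteness criterion of Bennett, Carbery, Christ and Tao [4] for the Brascamp–Lieb inequality with kernels $E_i$ and all exponents equal to $1/(d-k)$. Zhang's endpoint perturbed Brascamp–Lieb theorem [20] therefore gives the following statement.

*Every admissible tuple has an open product neighbourhood $O=O^1\times\dots\times O^d$ with this property. If $\mathcal T_i$ is a finite family of $r$-neighbourhoods of $k$-flats with directions in $O^i$, then*
$$\int_{\mathbb R^d}\prod_{i=1}^d\Big(\sum_{T\in\mathcal T_i}\mathbf 1_T\Big)^{1/(d-k)}\le c(O,r)\prod_{i=1}^d(\#\mathcal T_i)^{1/(d-k)}.\tag{8}$$

**Lemma 11.** *Haar-almost every $d$-tuple is admissible.*

*Proof.* Work over $\mathbb C$. For fixed $\dim W$, the pairs $(W,(E_i))$ violating the inequality form a Zariski closed set. Grassmannians are projective, so the inadmissible tuples also form a Zariski closed set. A proper such set meets the real tuples in a null set. It thus suffices to find one admissible complex tuple.

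Take $E_i=\operatorname{span}(e_i,\dots,e_{i+k-1})$, with indices modulo $d$. Given $W$, choose a set $I$ of $\dim W$ coordinates onto which $W$ projects injectively. Then $\dim(W\cap E_i)\le\#(I\cap\{i,\dots,i+k-1\})$. These bounds sum to $k\dim W$. ∎

Cover the admissible tuples by countably many neighbourhoods $O_1,O_2,\dots$ as in (8). Let $\mathcal P_R$ consist of the sets of $d$ cylinders with base diameters at most $R$ whose directions, in some order, form a tuple in $O_1\cup\dots\cup O_R$. By Lemma 11, almost surely any $d$ distinct cylinders of $\omega$ form a pattern.

**Non-uniqueness implies the hypothesis of Lemma 8.** Let $y,y'$ lie in distinct unbounded components of $V$. For each finite $A\subset\omega$, Lemma 10 gives a path $\gamma_A$ from $y$ to $y'$ that avoids the cylinders in $A$. Define the finite families
$$\mathcal A_0=\{\varnothing\},\qquad\mathcal A_{j+1}=\{A\cup\{K\}:A\in\mathcal A_j,\ K\in\omega\text{ meets }\gamma_A\}.$$
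Let $D$ be an open ball containing $\gamma_A$ for all $A\in\mathcal A_j$ with $j<d$. By induction, a set separating $y$ from $y'$ in $D$ contains a member of $\mathcal A_j$ for every $j\le d$. So it contains $d$ distinct cylinders, and hence a pattern.

To prove uniqueness, it now suffices to show that $\liminf_n\beta_R(n)=0$ for all $R$.

Let $b(C)$ be the volume of the bad points of $C\in\mathcal C_v$. The $R$-neighbourhood of a cylinder with base diameter at most $R$ lies in the $2R$-neighbourhood of a $k$-flat. Applying (8) for $O_1,\dots,O_R$ gives $b(C)\le c\,g(C)^{d/(d-k)}$. Also $b(C)\le2^dv$. Hence
$$b(C)=b(C)^{1-k/d}\,b(C)^{k/d}\le c\,g(C)\,v^{k/d}.\tag{9}$$

**Part (a).** By (1), (5), (9) and Lemma 6,
$$\beta_R(n)\le c_0\kappa+c\sum_{v\ge n/4}v^{k/d-1/2}.$$
The sum tends to $0$ as $n\to\infty$, because $2k<d$. Then let $\kappa\to0$.

**Part (b).** Write the intensity measure as $u\mu$. For an increasing event $\mathcal E$ determined by the obstacles in $H=\langle\Lambda_n\rangle$, differentiating the Poisson density and using (2) gives
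$$u\frac{d}{du}\mathbb P_u(\mathcal E)=\operatorname{Cov}_u(\mathbf 1_{\mathcal E},\omega(H))=\mathbb E_u\operatorname{piv}_H(\mathcal E).$$
Thus $\int_0^\infty\mathbb E_u\operatorname{piv}_H(\mathcal E)\,du/u\le1$. Use (3) and integrate over $x$, as in Lemma 6, to get
$$\int_0^\infty\mathbb E_u\sum_{C\in\mathcal C_v}g(C)\,\frac{du}u\le\frac{J|\Lambda_n|}{\kappa v}.$$
The constant in (9) does not depend on $u$, so
$$\int_0^\infty n^{-d}\,\mathbb E_u\sum_{v\ge n/4}\sum_{C\in\mathcal C_v}b(C)\,\frac{du}u\le c\,n^{k/d-1}.$$
This bound is summable along $n=2^m$. For almost every $u$, the integrand therefore tends to $0$ along this sequence, simultaneously for all $R$ and all rational $\kappa$. Together with (1), this gives $\beta_R(2^m)\to0$. Uniqueness thus holds for almost every $u$.

Finally, couple the processes increasingly in $u$, and put
$$\vartheta(u)=\mathbb P_u(C(0)\text{ is unbounded}).$$
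This function is monotone, so it has at most countably many discontinuities. Let $u$ be a continuity point, and choose intensities $u_j\downarrow u$ at which uniqueness holds. Since $\vartheta(u_j)\to\vartheta(u)$, almost surely every rational point in an unbounded component at level $u$ is in one at level $u_j$ for all large $j$. Any two such points are then connected at some level $u_j$, and hence at level $u$. ∎

## 9. Two consequences

Let $u_*=\sup\{u:\vartheta(u)>0\}$.

**Corollary 12.** *In the setting of Theorem 1 or Theorem 3(a), we have $\mathbb P_u(y\in C(x))\ge\vartheta(u)^2$ for all $x,y$, and $\vartheta$ is continuous on $[0,u_*)$.*

*Proof.* The inequality follows from uniqueness and Harris–FKG.

For continuity we follow van den Berg and Keane [5]. The function $\vartheta$ is non-increasing, and it is the infimum of the continuous functions $u\mapsto\mathbb P_u(C_n(0)\text{ reaches }\partial\Lambda_n)$. So it is left-continuous.

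Let $u<u'<u_*$. The process is ergodic by (7), applied with a suitable $t$, so level $u'$ almost surely has an unbounded component. If $C(0)$ is unbounded at level $u$, uniqueness gives a path, vacant at level $u$, from $0$ to that component. Only finitely many cylinders present at level $u'$ meet this path, and each appears strictly after level $u$. So $C(0)$ is still unbounded at some level above $u$. This proves right-continuity. ∎
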